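\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\sSets}{\mathbf{sSets}}
\newcommand{\sCat}{\mathbf{sCat}}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{propositiona}[theorema]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Homotopy colimits over arbitrary simplicial categories]{Left fibrations and homotopy colimits over arbitrary simplicial categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
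Heuts and Moerdijk proved that for a fibrant simplicial category $\A$, the homotopy colimit functor is a left Quillen equivalence from simplicial diagrams on $\A$ to simplicial sets over the homotopy-coherent nerve of $\A$. We prove this for every small simplicial category, and show that the functor preserves and detects all weak equivalences. We obtain the same results for cocartesian fibrations in place of left fibrations. Along the way we show that the homotopy-coherent nerve and Lurie's unstraightening functors preserve all weak equivalences, so that none of them has to be derived.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\A$ be a small simplicial category and let $w^*\A$ be its homotopy-coherent nerve. We use the notation of Heuts and Moerdijk \cite{hm2}, so that $w^*$ is the right adjoint in the Quillen equivalence
\[
\xymatrix{
w_!: \sSets \ar@<.5ex>[r] & \sCat: w^* \ar@<.5ex>[l]
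}
\]
between the model structures of Joyal and Bergner. The unit and counit are denoted $\eta$ and $\varepsilon$. Simplicial diagrams, with the projective model structure, are related to simplicial sets over a base, with the covariant model structure, by two Quillen pairs. One is Lurie's straightening-unstraightening pair
\[
\xymatrix{
r_!: \sSets/X \ar@<.5ex>[r] & \sSets^{w_!X}: r^* \ar@<.5ex>[l]
}
\]
for a simplicial set $X$. The other is the pair
\[
\xymatrix{
h_!: \sSets^{\A} \ar@<.5ex>[r] & \sSets/w^*\A: h^* \ar@<.5ex>[l]
}
\]
constructed in \cite{hm2}. Its left adjoint is the tensor product $h_!F = h \otimes_{\A} F$ with the right $\A$-module formed by the slices $h(a) = a/w^*\A$. Both pairs are described in Section \ref{sec:cubes}.

The main theorem of \cite{hm2} says that the first pair is a Quillen equivalence, as originally shown in \cite{htt}, and that the second is one if $\A$ is fibrant, that is, enriched in Kan complexes. Our main result removes the fibrancy hypothesis. It also shows that no cofibrant replacement is needed before applying $h_!$.

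\begin{theorema}
\label{thm:main}
For every small simplicial category $\A$, the pair $(h_!,h^*)$ is a Quillen equivalence. Moreover, $h_!$ preserves and detects weak equivalences between arbitrary diagrams, and for every diagram $F$ the simplicial set underlying $h_!F$ is naturally weakly equivalent to $\mathrm{hocolim}_{\A}F$.
\end{theorema}

The difficulty is that $w^*$ is a right Quillen functor, so that the general theory says nothing about its values on non-fibrant objects. It turns out that these values always have the correct homotopy type.

\begin{theorema}
\label{thm:nerve}
The counit $\varepsilon: w_!w^*\A \rightarrow \A$ is a weak equivalence for every small simplicial category $\A$, and the unit $\eta: X \rightarrow w^*w_!X$ is a categorical equivalence for every simplicial set $X$. The functor $w^*$ preserves and detects weak equivalences between arbitrary simplicial categories.
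\end{theorema}

\begin{remark}
It is usually taken for granted that $w^*$ has to be derived. The introduction of \cite{hm2}, for instance, warns that $\eta$ need not be a categorical equivalence. Theorem \ref{thm:nerve} shows that it always is one; no proof in that paper is affected. The later results on coherent nerves by Hebestreit and Krause \cite{hk} and by Arakawa \cite{arakawa} also assume fibrancy. For categories enriched in quasi-categories, the statement about $\varepsilon$ can be extracted from Lurie's work on the scaled nerve \cite{goodwillie}. For an ordinary category, $h_!$ is the Bousfield--Kan construction and Theorem \ref{thm:main} goes back to \cite{hm1}.
\end{remark}

Both theorems will be deduced from the next two propositions, in which nothing is assumed to be fibrant or cofibrant.

\begin{propositiona}
\label{prop:kappa}
For every small simplicial category $\A$ and every $F$ in $\sSets^{\A}$, there is a natural map
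\[
\kappa: h_!F \longrightarrow r^*\varepsilon^*F
\]
over $w^*\A$ which is a categorical equivalence of simplicial sets.
\end{propositiona}

\begin{propositiona}
\label{prop:r}
For every simplicial set $X$, the functor $r^*$ preserves and detects all weak equivalences. The unit and counit of $(r_!,r^*)$ are weak equivalences at all objects.
\end{propositiona}

These rest on a description of the unstraightening over a simplex. For any diagram $G$ on $w_!\Delta^n$, we show that $r^*G$ is categorically equivalent to the mapping telescope of $G(0) \rightarrow \cdots \rightarrow G(n)$, and that this remains true after tensoring with an arbitrary module (Proposition \ref{prop:telescope}). For fibrant $G$ the first assertion is close to Lurie's analysis of mapping simplices \cite[Section 3.2.2]{htt}. In general $r^*G$ has no horn fillers, and we use explicit deformations of cubes instead. The Quillen equivalences $(w_!,w^*)$ and $(r_!,r^*)$ are inputs to our argument and are not reproved.

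Since the comparison with the telescope is a categorical equivalence, it also applies to cocartesian fibrations. Write $\sSets^+$ for the category of marked simplicial sets, and $\sSets^+/X$ for its slice over $X^\sharp$ with the cocartesian model structure. Marking all edges of $h(a)$ gives a functor $h_!^+F = h^\sharp \otimes_{\A} F$ on marked diagrams.

\begin{theorema}
\label{thm:marked}
For every small simplicial category $\A$, the functor
\[
h_!^+: (\sSets^+)^{\A} \longrightarrow \sSets^+/w^*\A
\]
is a left Quillen equivalence from the projective to the cocartesian model structure. It preserves and detects all weak equivalences. Furthermore, Proposition \ref{prop:r} holds for Lurie's marked straightening-unstraightening pair.
\end{theorema}

\begin{remark}
For ordinary categories a marked homotopy colimit functor was studied by Sharma \cite{sharma}. The proof of the marked straightening theorem by Hebestreit, Heuts and Ruit \cite{hhr} began as an attempt to extend the method of \cite{hm2} to cocartesian fibrations, but in the end bypasses the functor $h_!$.
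\end{remark}

\begin{remark}
The functors $w_!$ and $r_!$ preserve weak equivalences, because all objects of their domains are cofibrant. So five of the six functors $w_!, w^*, r_!, r^*, h_!, h^*$ preserve all weak equivalences. The sixth does not, already for $\A = [1]$. In that case $(h^*Y)(0)$ is the simplicial set of sections of $Y \rightarrow \Delta^1$, and the covariant equivalence $\{0\} \rightarrow \Delta^1$ gives the map $\varnothing \rightarrow \Delta^0$.
\end{remark}

\section{Cubes and the simplices of the unstraightening}
\label{sec:cubes}

This section gives formulas for $r^*$ and $h_!$ and defines the map $\kappa$. For $i \leq j$ in $[k]$, let $P_{i,j}$ be the set of subsets of $[k]$ with minimum $i$ and maximum $j$, and let $P_j$ be the set of all subsets with maximum $j$. Subsets are always ordered by \emph{reverse} inclusion. Then
\[
w_!\Delta^k(i,j) = NP_{i,j},
\]
composition is given by union, and monotone maps act by taking images. This is the orientation used in \cite{hm2}. The one in \cite{htt} is obtained by passing to opposite mapping objects.

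The letters $S$ and $T$ will stand for simplices of such nerves, that is, for chains $S_0 \supseteq \cdots \supseteq S_l$. Operations on subsets are applied to chains term by term, and all chains in one formula have the same length. In particular $\min S$ is an $l$-simplex of $\Delta^k$. A $k$-simplex $\xi$ of a simplicial set therefore determines an $l$-simplex $\xi(\min S)$. For a $k$-simplex $\sigma$ of $X$, we write $\sigma(T)$ for the image of $T \in NP_{i,j}$ under $w_!\sigma$.

The functor $r_!$ preserves colimits and sends $\sigma: \Delta^k \rightarrow X$ to the left Kan extension along $w_!\sigma$ of the diagram
\[
j \longmapsto w_!(\Delta^0 \star \Delta^k)(-\infty, j) = NP_j,
\]
where $-\infty$ is the cone vertex. Hence, for $G$ in $\sSets^{w_!X}$, a $k$-simplex of $r^*G$ is a pair $(\sigma,\varphi)$ consisting of a $k$-simplex $\sigma$ of $X$ and a family of maps $\varphi: NP_j \rightarrow G(\sigma(j))$, for $0 \leq j \leq k$, such that
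\begin{equation}
\label{eq:simplex}
\varphi(S \cup T) = \sigma(T) \cdot \varphi(S) \qquad \text{for } S \in NP_i, \ T \in NP_{i,j}.
\end{equation}
A simplicial operator $\alpha$ acts by $(\alpha^*\varphi)(S) = \varphi(\alpha(S))$. This description shows that $r^*$ commutes with pullback along any map $X' \rightarrow X$.

\medskip

When $X = \Delta^0$, a diagram is a simplicial set $K$, and we write $EK$ for $r^*K$. Condition \eqref{eq:simplex} then reads $\varphi(S \cup T) = \varphi(S)$. Define the \emph{truncation} of a chain $S_0 \supseteq \cdots \supseteq S_l$ of nonempty subsets of $[k]$ to be $\overline{S} = S \cap [0, \min S_l]$. Let $Q^k$ be the quotient of the nerve of the poset of nonempty subsets of $[k]$ in which chains with the same truncation are identified. Sending $\varphi$ to the map $S \mapsto \varphi(\overline{S})$ gives a natural bijection
\[
(EK)_k \simeq \mathrm{Hom}(Q^k, K).
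\]
Up to orientation, $Q^\bullet$ is the cosimplicial object of \cite[Section 2.2.2]{htt}; it is called $(C^\bullet)^{\op}$ in \cite{hm2}. Taking minima defines a cosimplicial map $\mu: Q^\bullet \rightarrow \Delta^\bullet$, and hence a natural map $\mu^*: K \rightarrow EK$.

Call a homotopy $K \times \Delta^1 \rightarrow L$ \emph{rigid} if it sends $\{x\} \times \Delta^1$ to a degenerate edge for every vertex $x$ of $K$.

\begin{lemma}
\label{lem:Q}
The map $\mu: Q^k \rightarrow \Delta^k$ has a section $\lambda$ for which there is a rigid homotopy over $\Delta^k$ from $\lambda\mu$ to the identity.
\end{lemma}

\begin{proof}
Put $\lambda(i) = [i,k]$. The inclusions $[\min S, k] \supseteq S$ define a homotopy on the nerve of the poset of nonempty subsets. It replaces the terms $S_j$ in an initial part of a chain by $[\min S_j, k]$. This changes no minima, and the truncation of the new chain depends only on the truncation of the old one. So the homotopy descends to $Q^k$ and lies over $\Delta^k$. For a single subset $S$ with minimum $i$, the edge $[i,k] \supseteq S$ has truncation $\{i\} \supseteq \{i\}$, and is therefore degenerate in $Q^k$.
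\end{proof}

Now let $\B$ be a small simplicial category. By a \emph{bimodule over $X$} we mean a simplicial functor $G: \B^{\op} \times w_!X \rightarrow \sSets$. The objects $r^*G(b,-)$ form a right $\B$-module $r^*G$ in $\sSets/X$. Indeed, a $k$-simplex $u$ of $\B(b',b)$ acts on a $k$-simplex $(\sigma,\varphi)$ of $r^*G(b,-)$ by keeping $\sigma$ and setting
\begin{equation}
\label{eq:action}
(\varphi \cdot u)(S) = \varphi(S) \cdot u(\min S).
\end{equation}
This respects \eqref{eq:simplex} because $\min(S \cup T) = \min S$. For $F$ in $\sSets^{\B}$ we can thus form the simplicial set $r^*G \otimes_{\B} F$ over $X$. Its $k$-simplices are classes $[\sigma,\varphi,\xi]$, with $(\sigma,\varphi) \in (r^*G(b,-))_k$ and $\xi \in F(b)_k$ for some $b$, subject to the relations
\[
[\sigma, \varphi \cdot u, \xi] = [\sigma, \varphi, u \cdot \xi].
\]
There is a natural map over $X$
\begin{equation}
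\label{eq:kappa}
\kappa: r^*G \otimes_{\B} F \longrightarrow r^*(G \otimes_{\B} F), \qquad
[\sigma,\varphi,\xi] \longmapsto \bigl(\sigma,\ S \mapsto [\varphi(S), \xi(\min S)]\bigr),
\end{equation}
and its formation commutes with pullback in $X$.

The example we care about has $\B = \A$, $X = w^*\A$ and $G(a,-) = \varepsilon^*\A(a,-)$. A $k$-simplex of $r^*G(a,-)$ is then precisely a simplicial functor $w_!(\Delta^0 \star \Delta^k) \rightarrow \A$ which sends the cone vertex to $a$. In other words,
\begin{equation}
\label{eq:slice}
r^*\varepsilon^*\A(a,-) = a/w^*\A = h(a).
\end{equation}
The action \eqref{eq:action} is the one by which $h$ is made into a simplicial functor in \cite[Section 4]{hm2}. Since $G \otimes_{\A} F = \varepsilon^*F$, the map \eqref{eq:kappa} becomes a map $h_!F \rightarrow r^*\varepsilon^*F$. This is the map of Proposition \ref{prop:kappa}.

\section{Some facts about weak equivalences}
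\label{sec:review}

We collect here the results that we quote, followed by three lemmas of a general nature. The first theorem lists the known Quillen pairs.

\begin{theorem}
\label{thm:known}
\begin{itemize}
\item[(a)] The pair $(w_!,w^*)$ is a Quillen equivalence \cite[Theorem 2.2.5.1]{htt}.
\item[(b)] For every simplicial set $X$, the pair $(r_!,r^*)$ is a Quillen equivalence \cite[Theorem 2.2.1.2]{htt}, \cite{hm2}.
\item[(c)] For every $\A$, the pair $(h_!,h^*)$ is a Quillen adjunction \cite[Section 4]{hm2}.
\item[(d)] Let $\mathcal{M}$ be a combinatorial simplicial model category. Restriction along a weak equivalence $\A \rightarrow \B$ of simplicial categories is a right Quillen equivalence $\mathcal{M}^{\B} \rightarrow \mathcal{M}^{\A}$ for the projective model structures \cite[Proposition A.3.3.8]{htt}.
\end{itemize}
\end{theorem}

In the Joyal and covariant model structures the cofibrations are the monomorphisms. It follows that $w_!$ and $r_!$ preserve and detect weak equivalences, and that the gluing lemma applies to pushouts along monomorphisms. We use the following standard properties, for which see \cite{cisinski,htt} or the summary in \cite[Section 2]{hhr}. The Joyal model structure is cartesian and the covariant one is simplicial. A map over $X$ which is a categorical equivalence is a covariant equivalence. Composition with a map $X' \rightarrow X$ preserves covariant equivalences. Left anodyne maps are covariant trivial cofibrations, and the converse holds for maps with fibrant codomain.

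A natural transformation with values in a quasi-category is invertible as soon as its components are \cite[Section 3.5]{cisinski}. Consequently, \emph{a map which has an inverse up to rigid homotopy is a categorical equivalence.}

For a bisimplicial set $D$, we call $D_{k,\bullet}$ a column and $D_{\bullet,m}$ a row. The next statement is due to Joyal and Tierney.

\begin{proposition}
\label{prop:JT}
Let $D \rightarrow D'$ be a map of bisimplicial sets which is a weak homotopy equivalence on each column. Suppose that the degeneracy maps $D_{\bullet,0} \rightarrow D_{\bullet,m}$ and $D'_{\bullet,0} \rightarrow D'_{\bullet,m}$ are categorical equivalences for all $m$. Then $D_{\bullet,0} \rightarrow D'_{\bullet,0}$ is a categorical equivalence.
\end{proposition}

\begin{proof}
In the model structure for complete Segal spaces, the weak equivalences include the columnwise weak homotopy equivalences by definition, and the rowwise categorical equivalences by \cite[Theorem 4.5]{jt}. Let $p_1^*K$ be the bisimplicial set with constant row $K$. By two-out-of-three, $p_1^*D_{\bullet,0} \rightarrow p_1^*D'_{\bullet,0}$ is a weak equivalence. The functor $p_1^*$ is a left Quillen equivalence from the Joyal model structure \cite[Theorem 4.11]{jt}, so it detects weak equivalences.
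\end{proof}

Our first lemma reduces questions over $X$ to questions over a simplex.

\begin{lemma}
\label{lem:local}
Let $f: Y \rightarrow Y'$ be a map over $X$. If its pullback along every simplex $\Delta^n \rightarrow X$ is a categorical equivalence, then so is $f$. If every such pullback is a covariant equivalence over $\Delta^n$, then $f$ is a covariant equivalence over $X$.
\end{lemma}

\begin{proof}
Consider the class of maps $Z \rightarrow X$ for which $Z \times_X f$ is a categorical equivalence, respectively a covariant equivalence over $X$. It contains the simplices. Pullback preserves colimits and monomorphisms, so the class is closed under coproducts, pushouts along monomorphisms and unions of increasing sequences. By induction on dimension it contains all finite-dimensional $Z \rightarrow X$. It then contains $X$, which is the union of its skeleta.
\end{proof}

For a $p$-simplex $y$ of a simplicial set $U$, let $y/U$ be the simplicial set whose $q$-simplices are the maps $\Delta^p \star \Delta^q \rightarrow U$ extending $y$. We use the following notation for homotopies on simplicial sets of this kind. Put $k = p+1+q$ and identify $[q]$ with the interval $[p+1,k]$. A $q$-simplex of $\Delta^1$ is then encoded by the integer $m$, with $p \leq m \leq k$, for which the preimage of $0$ is $[p+1,m]$. A homotopy thus starts at $m = k$ and ends at $m = p$. Let
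\[
\tau_m: [k] \longrightarrow [k]
\]
be the monotone map which sends $[p+1,m]$ to $p$ and fixes all other elements.

\begin{lemma}
\label{lem:anodyne}
\begin{itemize}
\item[(a)] Let $s: K \rightarrow L$ be a map with a retraction $\rho$, and suppose there is a homotopy from $s\rho$ to $\id_L$ which is constant on $K$. Then $s$ is left anodyne.
\item[(b)] The vertex $\Delta^0 \rightarrow y/U$ given by the degenerate simplex $s_py$ is left anodyne.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the homotopy exhibits $s$ as a retract of the inclusion of $L \times \{0\} \cup K \times \Delta^1$ in $L \times \Delta^1$, which is left anodyne \cite[Corollary 2.1.2.7]{htt}. For (b), apply (a) to the homotopy $(z,m) \mapsto \tau_m^*z$.
\end{proof}

A \emph{cylinder from $U$ to $V$} is a simplicial set $Y$ over $\Delta^1$ whose fibres over $0$ and $1$ are identified with $U$ and $V$. Maps of cylinders are required to be the identity on $U$ and $V$. For a $p$-simplex $y$ of $U$, the \emph{link} $L_yY$ is the simplicial set $(y/Y) \times_Y V$ over $V$. The following lemma belongs to Joyal's theory of cylinders and is contained in the work of Campbell \cite{campbell}. We include a direct proof.

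\begin{lemma}
\label{lem:link}
Let $Y \rightarrow Y'$ be a map of cylinders from $U$ to $V$. If $L_yY \rightarrow L_yY'$ is a covariant equivalence over $V$ for every simplex $y$ of $U$, then $Y \rightarrow Y'$ is a categorical equivalence.
\end{lemma}

\begin{proof}
Every simplex of a cylinder outside $U \amalg V$ belongs to exactly one link. Taking links therefore identifies the category of cylinders with the category of functors $(\mathbf{\Delta}/U)^{\op} \rightarrow \sSets/V$. Give it the Reedy model structure associated to the covariant one. The latching maps are inclusions of degenerate simplices, so all objects are cofibrant. By Ken Brown's lemma, it is enough to show that Reedy trivial cofibrations are trivial cofibrations for the Joyal model structure.

For $Z \rightarrow U$ and $K \rightarrow V$, consider the cylinder
\[
J(Z,K) = (Z \star K) \amalg_{Z \amalg K} (U \amalg V).
\]
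Colimits of cylinders are computed in simplicial sets under $U \amalg V$. Every Reedy trivial cofibration is a retract of a transfinite composite of pushouts of monomorphisms
\[
J(\partial\Delta^p, K') \amalg_{J(\partial\Delta^p, K)} J(\Delta^p, K) \longrightarrow J(\Delta^p, K'),
\]
where $\Delta^p \rightarrow U$ is a simplex and $j: K \rightarrow K'$ is a covariant trivial cofibration over $V$; see \cite{rv}. By two-out-of-three, it remains to see that the monomorphism $J(Z,j)$ is a categorical equivalence for every $Z \rightarrow U$.

If $j$ is left anodyne, then $J(Z,j)$ is a pushout of the map $(Z \star K) \cup K' \rightarrow Z \star K'$, which is inner anodyne by \cite[Lemma 2.1.2.3]{htt}. In general, choose a left anodyne map $j': K' \rightarrow K''$ with $K''$ fibrant over $V$. Then $j'j$ is left anodyne as well, and we conclude by two-out-of-three.
\end{proof}

\section{Fibres and mapping telescopes}
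\label{sec:telescope}

In this section we determine $r^*G \otimes_{\B} F$ up to categorical equivalence when the base is a simplex. Throughout, $\B$ is an arbitrary small simplicial category and $F$ is an arbitrary object of $\sSets^{\B}$. Taking both to be terminal gives statements about $r^*G$ itself.

We begin with the base $\Delta^0$. The proof is modelled on the usual bisimplicial argument for Kan's functor $\mathrm{Ex}$, as in \cite[Section III.4]{gj}.

\begin{lemma}
\label{lem:fibre}
For every simplicial functor $M: \B^{\op} \rightarrow \sSets$, the map
\[
\mu^* \otimes F: M \otimes_{\B} F \longrightarrow EM \otimes_{\B} F
\]
is a categorical equivalence.
\end{lemma}

\begin{proof}
For simplicial sets $K$ and $Z$, let $K\langle Z \rangle$ be the simplicial set whose $m$-simplices are the maps $Z \times \Delta^m \rightarrow K$ which are constant on $\{z\} \times \Delta^m$ for each vertex $z$. This construction preserves products in $K$. Hence $\B\langle \Delta^k \rangle$ is a simplicial category and $F\langle \Delta^k \rangle$ is a left module over it. A map $\pi: Z \rightarrow \Delta^k$ makes $M\langle Z \rangle$ into a right module, and we put
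\[
R(Z) = M\langle Z \rangle \otimes_{\B\langle \Delta^k \rangle} F\langle \Delta^k \rangle.
\]
Define bisimplicial sets by $D_{k,m} = R(\Delta^k)_m$ and $D'_{k,m} = R(Q^k)_m$, using $\pi = \id$ and $\pi = \mu$ respectively. Then $\mu$ induces a map $D \rightarrow D'$ whose zeroth row is the map of the lemma. We check the hypotheses of Proposition \ref{prop:JT}.

First fix $k$. A rigid homotopy $H: Z \times \Delta^1 \rightarrow Z$ over $\Delta^k$ induces a homotopy on $R(Z)$. It sends an $m$-simplex $[\varphi,\xi]$ and a map $\beta: \Delta^m \rightarrow \Delta^1$ to $[\varphi',\xi]$, where
\[
\varphi'(z,v) = \varphi\bigl(H(z,\beta(v)), v\bigr).
\]
The map $\varphi'$ is constant on each $\{z\} \times \Delta^m$ because $H$ is rigid. The assignment $\varphi \mapsto \varphi'$ commutes with the action of $\B\langle \Delta^k \rangle_m$ because $H$ lies over $\Delta^k$. By Lemma \ref{lem:Q}, the map $D_{k,\bullet} \rightarrow D'_{k,\bullet}$ is therefore a homotopy equivalence.

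Next fix $m$, and let $c: \Delta^m \times \Delta^1 \rightarrow \Delta^m$ be the homotopy from the constant map at $0$ to the identity. Given $[\varphi,\xi] \in D'_{k,m}$ and $\beta: \Delta^k \rightarrow \Delta^1$, put
\[
\varphi^\beta(z,v) = \varphi\bigl(z, c(v,\beta\mu(z))\bigr), \qquad
\xi^\beta(x,v) = \xi\bigl(x, c(v,\beta(x))\bigr).
\]
For a morphism $u$ of $\B\langle \Delta^k \rangle_m$, define $u^\beta$ in the same way as $\xi^\beta$. Then $(\varphi \cdot u)^\beta = \varphi^\beta \cdot u^\beta$ and $(u \cdot \xi)^\beta = u^\beta \cdot \xi^\beta$, so the class $[\varphi^\beta,\xi^\beta]$ is well defined. It is natural in $[k]$, and gives a homotopy from the composite
\[
D'_{\bullet,m} \longrightarrow D'_{\bullet,0} \longrightarrow D'_{\bullet,m}
\]
to the identity, where the first map is restriction to the vertex $0$ of $\Delta^m$. The vertices of $D'_{\bullet,m}$ and their degeneracies are represented by constant maps $\varphi$ and $\xi$, so this homotopy is rigid. The composite in the other order is the identity. Hence $D'_{\bullet,0} \rightarrow D'_{\bullet,m}$ is a categorical equivalence. The same argument, with the identity in place of $\mu$, applies to $D$.
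\end{proof}

Now let $G$ be a bimodule over $\Delta^n$ with $n \geq 1$, and put $Y = r^*G \otimes_{\B} F$. Let $U$ be the fibre of $Y$ over $0$ and let $V$ be the preimage of the face $\Delta^{\{1,\ldots,n\}}$. Then $Y$ is a cylinder from $U$ to $V$. We write simplices of $U$ as $[\varphi,\xi]$, omitting the constant map to $\Delta^n$. Define a \emph{transport map} over $\Delta^n$ by
\begin{equation}
\label{eq:transport}
\gamma: U \times \Delta^n \longrightarrow Y, \qquad
\gamma([\varphi,\xi],\sigma) = \bigl[\sigma,\ S \mapsto (\{0\} \cup \sigma(S)) \cdot \varphi(S),\ \xi\bigr].
\end{equation}
Here $\{0\} \cup \sigma(S)$ is a simplex of $w_!\Delta^n(0,\sigma(j))$ when $S \in NP_j$. Condition \eqref{eq:simplex} holds because $\varphi(S \cup T) = \varphi(S)$, while $\{0\} \cup \sigma(S \cup T)$ is the composite of $\{0\} \cup \sigma(S)$ and $\sigma(T)$. The formula commutes with simplicial operators and with the action \eqref{eq:action}, so $\gamma$ is well defined. It is the identity on $U \times \{0\}$.

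Use $\gamma: U \times \{1\} \rightarrow V$ to form the mapping cylinder
\[
C = (U \times \Delta^{\{0,1\}}) \amalg_{U \times \{1\}} V.
\]
Then $\gamma$ induces a map $C \rightarrow Y$ of cylinders from $U$ to $V$. The next lemma is the main step of the paper.

\begin{lemma}
\label{lem:key}
The map $C \rightarrow Y$ is a categorical equivalence.
\end{lemma}

\begin{proof}
Fix a $p$-simplex $y$ of $U$. A $q$-simplex of $L_yY$ is a $k$-simplex $z = [\sigma,\varphi,\xi]$ of $Y$, with $k = p+1+q$, such that $\sigma^{-1}(0) = [0,p]$ and the restriction of $z$ to $[0,p]$ is $y$. Restricting $\sigma$ to $[p+1,k]$ defines a map
\[
\rho: L_yY \longrightarrow \Delta^{\{1,\ldots,n\}}.
\]
It has a section $s$, which sends $\sigma|_{[p+1,k]}$ to $\gamma(\tau_k^*y,\sigma)$. In this formula we regard $\tau_k$ as a map $[k] \rightarrow [p]$. We will construct a homotopy from $s\rho$ to the identity.

For $p \leq m \leq k$ and a nonempty subset $S$ of $[k]$, put
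\[
\theta_m(S) = \begin{cases}
S \cup \{p\} & \text{if } S \text{ meets } [p+1,m], \\
S & \text{otherwise.}
\end{cases}
\]
This operation preserves inclusions and maxima, so it acts on each $NP_j$. The homotopy will send $(z,m)$ to
\[
z^m = [\sigma,\ \varphi\theta_m,\ \tau_m^*\xi].
\]

We first verify that $(\sigma,\varphi\theta_m)$ satisfies \eqref{eq:simplex}. Let $S \in NP_i$ and $T \in NP_{i,j}$. Suppose that $i \leq p$. Then $\theta_mS = S$ and $\theta_m(S \cup T) = S \cup \theta_mT$, and $\theta_mT$ again lies in $NP_{i,j}$. Every term of $T$ contains $i$, and $\sigma(i) = 0 = \sigma(p)$, so $\sigma(\theta_mT) = \sigma(T)$. Therefore
\[
\varphi\theta_m(S \cup T) = \sigma(\theta_mT) \cdot \varphi(S) = \sigma(T) \cdot \varphi\theta_m(S).
\]
Suppose instead that $i > p$. If $i \leq m$ then every term of $S$ meets $[p+1,m]$, and if $i > m$ then no term of $T$ does. In both cases $\theta_m(S \cup T) = \theta_mS \cup T$, and the required identity follows from \eqref{eq:simplex} for $\varphi$.

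Next, we have
\[
\min \theta_m(S) = \tau_m(\min S),
\]
as one sees by distinguishing whether $\min S$ lies in $[0,p]$, in $[p+1,m]$ or in $[m+1,k]$. By \eqref{eq:action} this gives $(\varphi \cdot u)\theta_m = (\varphi\theta_m) \cdot \tau_m^*u$. Hence $z^m$ does not depend on the chosen representative of $z$. It lies in $L_yY$, since $\theta_m$ and $\tau_m$ have no effect on $[0,p]$. Finally, let $\alpha: [k'] \rightarrow [k]$ be the join of $\id_{[p]}$ and a map $[q'] \rightarrow [q]$, and write $\alpha^{-1}[p+1,m] = [p+1,m']$. Then $\alpha\theta_{m'} = \theta_m\alpha$ and $\alpha\tau_{m'} = \tau_m\alpha$. So $(z,m) \mapsto z^m$ is a map of simplicial sets $L_yY \times \Delta^1 \rightarrow L_yY$.

Clearly $z^p = z$. To compute the other end, we claim that
\[
\varphi(\theta_kS) = (\{0\} \cup \sigma(S)) \cdot \varphi(\tau_kS) \qquad \text{for } S \in NP_j.
\]
If $j \leq p$, both sides equal $\varphi(S)$. If $j > p$, then $\theta_kS = S \cup \{p\}$ is the union of $\tau_kS \in NP_p$ and $T = \{p\} \cup (S \cap [p+1,k]) \in NP_{p,j}$. Since $\sigma(T) = \{0\} \cup \sigma(S)$, the claim is then an instance of \eqref{eq:simplex}. Comparing with \eqref{eq:transport}, we find $z^k = s\rho(z)$. Moreover $\theta_k\theta_m = \theta_k$ and $\tau_k\tau_m = \tau_k$, so that $(z^k)^m = z^k$. The homotopy is thus constant on the image of $s$, and $s$ is left anodyne by Lemma \ref{lem:anodyne}(a).

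The inclusion $\{1\} \rightarrow \Delta^{\{1,\ldots,n\}}$ is left anodyne, and hence so is the vertex $s(1): \Delta^0 \rightarrow L_yY$. On the other hand $L_yC = y/U$, and the map $L_yC \rightarrow L_yY$ sends the vertex $s_py$ to $s(1)$. By Lemma \ref{lem:anodyne}(b) and two-out-of-three, this map is a covariant equivalence over $V$. Lemma \ref{lem:link} completes the proof.
\end{proof}

For a diagram $G$ on $w_!\Delta^n$, the unique morphism from $i$ to $i+1$ gives a map $g_i: G(i) \rightarrow G(i+1)$. The \emph{mapping telescope} $\Tel(G)$ is the simplicial set over $\Delta^n$ obtained from
\[
G(0) \times \Delta^{\{0,1\}}, \quad \ldots, \quad G(n-1) \times \Delta^{\{n-1,n\}}, \quad G(n) \times \{n\}
\]
by identifying $(\xi, i+1)$ with $(g_i\xi, i+1)$ for $\xi$ in $G(i)$. Equivalently, $\Tel(G) = G(0)$ if $n = 0$, and otherwise
\begin{equation}
\label{eq:tel}
\Tel(G) = \bigl(G(0) \times \Delta^{\{0,1\}}\bigr) \amalg_{G(0) \times \{1\}} \Tel\bigl(G|_{\{1,\ldots,n\}}\bigr).
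\end{equation}
There is a natural map $t: \Tel(G) \rightarrow r^*G$ over $\Delta^n$, given on the piece indexed by $i$ by
\[
t(\xi,\sigma) = \bigl(\sigma,\ S \mapsto (\{i\} \cup \sigma(S)) \cdot \xi(\min S)\bigr).
\]
If $G$ is a bimodule, then $t$ is a map of right $\B$-modules. Since $\Tel$ commutes with tensor products, we obtain a map
\[
t_F: \Tel(G \otimes_{\B} F) = \Tel(G) \otimes_{\B} F \longrightarrow r^*G \otimes_{\B} F.
\]

\begin{proposition}
\label{prop:telescope}
For every bimodule $G$ over $\Delta^n$, the map $t_F$ is a categorical equivalence. In particular, $t: \Tel(G) \rightarrow r^*G$ is a categorical equivalence for every diagram $G$ on $w_!\Delta^n$.
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n = 0$ is Lemma \ref{lem:fibre}. For $n \geq 1$, write $K = G \otimes_{\B} F$ and keep the notation $Y$, $U$, $V$, $C$ from above. Then $t_F$ factors as
\[
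\Tel(K) \longrightarrow C \longrightarrow Y.
\]
In terms of \eqref{eq:tel}, the first map is the map of pushouts induced by $K(0) \rightarrow U$ and $\Tel(K|_{\{1,\ldots,n\}}) \rightarrow V$. These are categorical equivalences by Lemma \ref{lem:fibre} and the inductive hypothesis. So the first map is a categorical equivalence by the gluing lemma, and the second is one by Lemma \ref{lem:key}.
\end{proof}

\section{Proofs of Propositions \ref{prop:kappa} and \ref{prop:r}}
\label{sec:props}

Both propositions follow from Proposition \ref{prop:telescope} by working over one simplex of the base at a time.

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
We show more generally that the map \eqref{eq:kappa} is a categorical equivalence for every bimodule $G$ over a simplicial set $X$ and every $F$. Its formation commutes with pullback, so by Lemma \ref{lem:local} we may assume that $X = \Delta^n$. The definitions give a commutative triangle
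\[
\xymatrix{
& \Tel(G \otimes_{\B} F) \ar[dl]_{t_F} \ar[dr]^{t} & \\
r^*G \otimes_{\B} F \ar[rr]_{\kappa} && r^*(G \otimes_{\B} F).
}
\]
Both slanted maps are categorical equivalences by Proposition \ref{prop:telescope}, and hence so is $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:r}]
Let $G \rightarrow G'$ be a weak equivalence in $\sSets^{w_!X}$. To show that $r^*G \rightarrow r^*G'$ is a covariant equivalence, we may assume by Lemma \ref{lem:local} that $X = \Delta^n$. The covariant model structure is simplicial, so $G(i) \times Z \rightarrow G'(i) \times Z$ is a covariant equivalence for each $i$ and each $Z \rightarrow \Delta^n$. By \eqref{eq:tel} and the gluing lemma, the same is true of $\Tel(G) \rightarrow \Tel(G')$. Proposition \ref{prop:telescope} now shows that $r^*$ preserves weak equivalences.

Return to a general $X$. For any diagram $G$, choose a weak equivalence $G \rightarrow G'$ with $G'$ fibrant and consider the square
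\[
\xymatrix{
r_!r^*G \ar[r]\ar[d] & r_!r^*G' \ar[d] \\
G \ar[r] & G'.
}
\]
The top map is a weak equivalence by the previous paragraph. The right-hand map is one by Theorem \ref{thm:known}(b), since $G'$ is fibrant and $r^*G'$ is cofibrant. So the counit at $G$ is a weak equivalence. It follows that $r^*$ detects weak equivalences. By the triangle identity, $r_!$ sends each unit map to a weak equivalence. Since $r_!$ detects weak equivalences, the unit is a weak equivalence too.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:nerve}}
\label{sec:proof}

We treat the coherent nerve first, by applying Proposition \ref{prop:r} to the diagrams $\varepsilon^*\A(a,-)$.

\begin{proof}[Proof of Theorem \ref{thm:nerve}]
Put $X = w^*\A$ and let $a$ be an object of $\A$. By Lemma \ref{lem:anodyne}(b) and \eqref{eq:slice}, the identity of $a$ defines a covariant equivalence
\[
\{a\} \longrightarrow a/X = r^*\varepsilon^*\A(a,-)
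\]
over $X$. Its adjoint is the composite
\[
w_!X(a,-) = r_!\{a\} \longrightarrow r_!r^*\varepsilon^*\A(a,-) \longrightarrow \varepsilon^*\A(a,-).
\]
The first map is a weak equivalence because $r_!$ preserves these, and the second is one by Proposition \ref{prop:r}. The composite sends $\id_a$ to $\id_a$. By the enriched Yoneda lemma, its component at $b$ is therefore the map $w_!X(a,b) \rightarrow \A(a,b)$ induced by $\varepsilon$. As $\varepsilon$ is bijective on objects, it is a weak equivalence of simplicial categories.

By naturality of $\varepsilon$, a simplicial functor $f$ is a weak equivalence if and only if $w_!w^*f$ is one. This holds if and only if $w^*f$ is a categorical equivalence, because $w_!$ preserves and detects weak equivalences. Finally, for any simplicial set $X$, the identity $\varepsilon_{w_!X} \circ w_!\eta_X = \id$ shows that $w_!\eta_X$ is a weak equivalence, and hence so is $\eta_X$.
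\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:kappa}, there is a natural covariant equivalence from $h_!$ to the composite
\[
\sSets^{\A} \xrightarrow{\ \varepsilon^*\ } \sSets^{w_!w^*\A} \xrightarrow{\ r^*\ } \sSets/w^*\A.
\]
The functor $\varepsilon^*$ preserves and detects weak equivalences, since $\varepsilon$ is bijective on objects. It induces an equivalence of homotopy categories by Theorem \ref{thm:nerve} and Theorem \ref{thm:known}(d). The functor $r^*$ has the same properties by Proposition \ref{prop:r}. Hence $h_!$ preserves and detects weak equivalences and induces an equivalence of homotopy categories. It is left Quillen by Theorem \ref{thm:known}(c), and is therefore a left Quillen equivalence.

For the last statement, let $F' \rightarrow F$ be a functorial projectively cofibrant replacement, and consider the maps
\[
h_!F \longleftarrow h \otimes_{\A} F' \longrightarrow \Delta^0 \otimes_{\A} F' = \mathrm{hocolim}_{\A}F.
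\]
The first is a covariant equivalence, and in particular a weak homotopy equivalence. The second is a weak homotopy equivalence because each $h(a)$ is weakly contractible, and tensoring with a projectively cofibrant diagram preserves objectwise weak equivalences.
\end{proof}

\begin{remark}
Theorem \ref{thm:nerve} removes the fibrancy hypothesis from other homotopy-invariant statements about $w^*\A$. For example, Arakawa \cite{arakawa} shows for fibrant $\A$ that $w^*\A$ is weakly homotopy equivalent to the diagonal of the levelwise nerve of $\A$. Both constructions send $\A \rightarrow \mathrm{Ex}^\infty\A$ to a weak homotopy equivalence, so the same holds for every $\A$.
\end{remark}

\section{Proof of Theorem \ref{thm:marked}}
\label{sec:marked}

The maps $t$ and $\kappa$ are already known to be categorical equivalences, so what remains is to keep track of marked edges. As usual, $Z^\flat$ and $Z^\sharp$ denote the minimal and maximal markings of $Z$. We use the following facts from \cite[Section 3.1]{htt}; see also \cite[Section 2]{hhr}.
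\begin{itemize}
\item[(i)] The cocartesian model structure on $\sSets^+/X$ is combinatorial and its cofibrations are the monomorphisms. It is simplicial for the tensoring $Y \otimes Z = Y \times Z^\sharp$. Composition with a map $X' \rightarrow X$ is left Quillen.
\item[(ii)] The product $\sSets^+/X \times \sSets^+ \rightarrow \sSets^+/X$ is a left Quillen bifunctor.
\item[(iii)] The functor $Y \mapsto Y^\flat$ sends maps over $X$ which are categorical equivalences to cocartesian equivalences.
\item[(iv)] If the faces $d_0\omega$ and $d_2\omega$ of a $2$-simplex $\omega$ are marked, then marking $d_1\omega$ as well is a trivial cofibration.
\end{itemize}
In the situation of (iv), we call $d_1\omega$ a \emph{composite} of the other two faces.

\begin{lemma}
\label{lem:marking}
Let $f: Y \rightarrow Y'$ be a map in $\sSets^+/X$ whose underlying map is a categorical equivalence. Suppose that every nondegenerate marked edge of $Y'$ is obtained from images of marked edges of $Y$ by repeatedly forming composites. Then $f$ is a cocartesian equivalence.
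\end{lemma}

\begin{proof}
Let $Y''$ be the simplicial set underlying $Y'$, marked by the degenerate edges and the images of the marked edges of $Y$. The map $Y \rightarrow Y''$ is the pushout of $f^\flat$ along the cofibration $Y^\flat \rightarrow Y$. It is a weak equivalence by (iii) and left properness. The map $Y'' \rightarrow Y'$ is a trivial cofibration by (iv).
\end{proof}

A simplicial functor $G: w_!X \rightarrow \sSets^+$ amounts to a diagram of simplicial sets with a marking on each value, such that $u \cdot e$ is marked whenever $e$ is marked and $u$ is any edge of a mapping object. By Section \ref{sec:cubes}, an edge of $r^*G$ is a triple $(f,y,e)$. Here $f: x \rightarrow x'$ is an edge of $X$, $y$ is a vertex of $G(x)$, and $e$ is an edge of $G(x')$ starting at $f \cdot y$. The marked unstraightening $r^*_+G$ is the simplicial set $r^*G$ in which $(f,y,e)$ is marked precisely when $e$ is. This functor has a left adjoint $r_!^+$, and $(r_!^+,r^*_+)$ is a Quillen equivalence between $\sSets^+/X$ and $(\sSets^+)^{w_!X}$ for every $X$. This is \cite[Theorem 3.2.0.1]{htt}, with all simplicial sets replaced by their opposites.

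The simplicial set underlying $h_!^+F$ is $h_!F$. Its marked edges are the classes $[\sigma,\varphi,e]$ with $e$ marked. We also define $\Tel^+(G)$ in the same way as $\Tel(G)$, using the pieces $G(i) \times (\Delta^{\{i,i+1\}})^\sharp$. The formulas for $\kappa$ and $t$ show that both maps preserve marked edges.

\begin{lemma}
\label{lem:markedcomparison}
The following maps are cocartesian equivalences:
\begin{itemize}
\item[(a)] $\kappa: h_!^+F \rightarrow r^*_+\varepsilon^*F$, for every $F$ in $(\sSets^+)^{\A}$;
\item[(b)] $t: \Tel^+(G) \rightarrow r^*_+G$, for every $G$ in $(\sSets^+)^{w_!\Delta^n}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Propositions \ref{prop:kappa} and \ref{prop:telescope}, we only have to check the condition on edges in Lemma \ref{lem:marking}. Call an edge $(f,y,e)$ \emph{horizontal} if $e$ is degenerate and \emph{vertical} if $f$ is degenerate.

Over any base, a marked edge $(f,y,e)$ is a composite of a horizontal edge over $f$ and a marked vertical edge. To see this, consider the $2$-simplex $(s_1f,\varphi)$ given by
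\[
\varphi(\{0\}) = y, \qquad \varphi(S) = (s_0e)(\min S) \quad \text{for } S \in NP_1 \text{ or } S \in NP_2.
\]
Condition \eqref{eq:simplex} holds for $i = 0$ because $e$ starts at $f \cdot y$, and for $i \geq 1$ because $(s_1f)(T)$ is then an identity. The face $d_1$ of this simplex is $(f,y,e)$, the face $d_2$ is horizontal, and the face $d_0$ is the vertical edge given by $e$.

In case (a), the vertical edge given by a marked edge $e$ of $F(b)$ is the image of the class formed by $e$ and the degenerate edge of $h(b)$ at $\id_b$. The horizontal edge over $f: a \rightarrow b$ starting at $y$ is the image of the class formed by the degenerate edge at $y$ and the horizontal edge of $h(a)$ over $f$ starting at $\id_a$. Both classes are marked, which proves (a).

In case (b), we verify the condition for marked edges over $i \rightarrow j$ by induction on $j-i$. The marked vertical edges, and the horizontal edges with $j = i+1$, are images of marked edges of $\Tel^+(G)$. It remains to treat a horizontal edge with $j > i+1$, starting at a vertex $y$ of $G(i)$. Let $\sigma$ be the $2$-simplex $(i,i+1,j)$ of $\Delta^n$, and consider the $2$-simplex
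\[
\bigl(\sigma,\ S \mapsto (\{i\} \cup \sigma(S)) \cdot y\bigr)
\]
of $r^*G$. Its face $d_1$ is the given edge, and its face $d_2$ is horizontal over $i \rightarrow i+1$. Its face $d_0$ lies over $i+1 \rightarrow j$. This face is marked, since its third component is obtained by acting on $y$ with the edge $\{i,i+1,j\} \supseteq \{i,j\}$. So the inductive hypothesis applies to it, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marked}]
By (ii), \eqref{eq:tel} and the gluing lemma, $\Tel^+$ sends objectwise weak equivalences to cocartesian equivalences over $\Delta^n$. By Lemma \ref{lem:markedcomparison}(b), the functor $r^*_+$ therefore preserves weak equivalences when the base is a simplex. In view of (i), the proof of Lemma \ref{lem:local} applies to cocartesian equivalences, with pullbacks taken along $Z^\sharp \rightarrow X^\sharp$. Hence $r^*_+$ preserves weak equivalences over every base. The second paragraph of the proof of Proposition \ref{prop:r} now applies to the Quillen equivalence $(r_!^+,r^*_+)$. It shows that the unit and counit are weak equivalences at all objects and that $r^*_+$ detects weak equivalences.

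The functor $h_!^+$ has a right adjoint, because it preserves colimits between locally presentable categories. The projective cofibrations and trivial cofibrations are generated by the maps $\A(a,-)^\sharp \times j$, where $j$ is a cofibration, respectively a trivial cofibration, of $\sSets^+$. Such a map is sent to $h(a)^\sharp \times j$, so $h_!^+$ is left Quillen by (ii).

By Lemma \ref{lem:markedcomparison}(a), the functor $h_!^+$ is naturally weakly equivalent to $r^*_+\varepsilon^*$. Each of these two factors preserves and detects weak equivalences and induces an equivalence of homotopy categories. For $r^*_+$ we have just shown this. For $\varepsilon^*$ it follows as before from Theorem \ref{thm:nerve} and Theorem \ref{thm:known}(d), now with $\mathcal{M} = \sSets^+$. We conclude that $h_!^+$ is a left Quillen equivalence which preserves and detects all weak equivalences.
\end{proof}

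\end{document}
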